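# A maximum-principle proof of the minimax rates for distributed Gaussian testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szabó, Vuursteen and van Zanten determined the minimax rates for detecting a Gaussian mean when each of $m$ machines sends $b$ bits, with public or private coins. Their lower bound rests on a Brascamp–Lieb type inequality. We give a short proof from first principles, using no prior and no divergence. A successful test must have a point where the Hessian of its power function is large in every direction, and one variance computation shows that no such point exists. We also give short proofs of the matching upper bounds, so the theorem is proved for all parameter values.

## 1. The theorem

Machine $j\in\{1,\dots,m\}$ observes
$$X_j=\theta+Z_j\in\mathbb R^d,$$
where the $Z_j$ are independent $N(0,I_d)$ vectors. It sends a message $Y_j$ taking at most $2^b$ values. The message may depend on $X_j$, on private randomness, and on a shared random variable $U$ independent of the data. This is a *public-coin* protocol. It is a *private-coin* protocol if $U$ is constant.

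A referee sees $Y=(Y_1,\dots,Y_m)$ and outputs $T\in\{0,1\}$. The risk at separation $r>0$ is
$$\mathcal R(r)=\mathbb P_0(T=1)+\sup_{|\theta|\ge r}\mathbb P_\theta(T=0),$$
where $|\cdot|$ is the Euclidean norm. Put $k=\min(b,d)$ and
$$R_0=\sqrt{\frac dm},\qquad R_{\rm pub}=\frac{d}{m\sqrt k},\qquad R_{\rm priv}=\frac{d^{3/2}}{mk}.$$

**Theorem.** *Let $m,d,b\ge1$ be integers, let $\star\in\{\mathrm{pub},\mathrm{priv}\}$, and set $\Delta_\star=\min(R_0,R_\star)$.*

**(a)** *Every protocol of type $\star$ satisfies $\mathcal R(r)\ge 1-3r^2/\Delta_\star$, even if the referee also sees $U$.*

**(b)** *For each $\alpha\in(0,1)$ there is $C_\alpha$, depending only on $\alpha$, such that if $r^2\ge C_\alpha\Delta_\star$, then some protocol of type $\star$ has $\mathcal R(r)\le\alpha$. Its referee uses only $Y$.*

In [12] the observations are $f+\sqrt{m/n}\,Z_j$ and the alternative is $|f|\ge\rho$. Rescaling gives $\theta=\sqrt{n/m}\,f$ and $\rho^2=(m/n)r^2$, and
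$$\frac mn\Delta_{\rm pub}=\frac{\sqrt d}{n}\Big(\sqrt{\frac{d}{b\wedge d}}\wedge\sqrt m\Big),\qquad 
\frac mn\Delta_{\rm priv}=\frac{\sqrt d}{n}\Big(\frac{d}{b\wedge d}\wedge\sqrt m\Big).$$
So (a) gives Theorem 3.1 of [12], with the explicit constant $c_\alpha=(1-\alpha)/3$, and (b) is Theorem 3.2. Together these are the main result of that paper. We do not revisit its nonparametric and adaptive applications.

### Previous work

Acharya, Canonne and Tyagi [1] gave protocols attaining $R_{\rm pub}$ and $R_{\rm priv}$ for $r\le1$, and a public-coin lower bound for $b=O(1)$. Szabó, Vuursteen and van Zanten treated one-bit messages in [11] and the general case in [12].

The lower bound in [12] bounds the $\chi^2$-divergence under a Gaussian prior. Its key step is a Gaussian maximization lemma, approached by Lieb's method [10] through weak-* compactness, doubling of variables and the central limit theorem. Gaussian chaos estimates and a bound on the prior's mass complete the argument.

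Later papers treat privacy constraints by functional-analytic methods [7], or quote the lower bound of [12], as do [13] and the 2026 paper [8]. I know of no other proof of the full theorem.

### What is new

The main contribution is the proof of (a) in Section 2. It replaces all the steps just listed by the second-derivative test and the Cauchy–Schwarz inequality.

Two elementary ingredients are retained and proved below. One is the Fisher information bound of Barnes, Han and Özgür [5]. The other is the idea of attacking a private-coin protocol in its least informative directions [2, 12].

For (b), the norm test, sign messages and random rotation come from [1, 11, 12]. We handle signals with large coordinates by running one sign test in two fixed bases. This removes the additional test that [12] uses for that case.

Section 4 shows that the lower-bound proof extends to limited shared randomness and to sequential interaction.

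## 2. The lower bound

Fix a protocol and let $\beta(\theta)=\mathbb P_\theta(T=1)$ be its power function. At any fixed $\theta$, define
$$s_j=\mathbb E_\theta[Z_j\mid Y_j,U],\qquad J_j=\mathbb E_\theta[s_js_j^\top\mid U],\qquad J=\sum_{j=1}^mJ_j .$$
The positive semidefinite matrix $J$ is the Fisher information of the messages at $\theta$, given $U$. We write $\|\cdot\|_F$ for the Frobenius norm.

**Lemma 1** ([5]; see also [12]). *At every $\theta$, we have $J\preceq mI$ and $\operatorname{tr}J\le 2mk$.*

*Proof.* Condition on $U$. Jensen's inequality gives $v^\top J_jv\le\mathbb E(v^\top Z_j)^2=|v|^2$. Hence $J_j\preceq I$ and $\operatorname{tr}J_j\le d$.

Suppose a message $y$ has probability $p_y>0$, and let $s=\mathbb E[Z_j\mid Y_j=y]$. By Jensen's inequality again,
$$e^{|s|^2}\le\mathbb E[e^{s^\top Z_j}\mid Y_j=y]\le e^{|s|^2/2}/p_y .$$
Thus $|s|^2\le2\ln(1/p_y)$. Averaging over $y$ gives
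$$\operatorname{tr}J_j\le2\sum_yp_y\ln(1/p_y)\le2b\ln2.$$
So $\operatorname{tr}J_j\le2k$. Now sum over $j$. ∎

The next lemma is a second-order Cramér–Rao inequality, in the spirit of Bhattacharyya [6].

**Lemma 2.** *The function $\beta$ is smooth. At every $\theta$, and for every orthogonal projection $P$ of rank $p$,*
$$\big(\operatorname{tr}(P\nabla^2\beta(\theta))\big)^2\le\tfrac12\big(mp+\mathbb E\|PJP\|_F^2\big).$$

*Proof.* The value $\beta(\theta)$ is the integral of the bounded function $\mathbb P(T=1\mid X_1,\dots,X_m)$, which does not depend on $\theta$, against the Gaussian density of the data. We may therefore differentiate under the integral. With $S=\sum_jZ_j$, this gives
$$\nabla^2\beta(\theta)=\mathbb E_\theta[T(SS^\top-mI)].$$
Since $T$ is a function of $(Y,U)$,
$$\operatorname{tr}(P\nabla^2\beta(\theta))=\mathbb E_\theta[TQ],\qquad\text{where } Q=\mathbb E_\theta\big[\,|PS|^2-mp\;\big|\;Y,U\big].$$
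As $\mathbb E_\theta Q=0$, we may replace $T$ by $T-\frac12$. Cauchy–Schwarz then yields
$$\big(\operatorname{tr}(P\nabla^2\beta(\theta))\big)^2\le\tfrac14\,\mathbb E_\theta Q^2. \tag{1}$$

Now condition on $U$. The pairs $(Z_j,Y_j)$ are independent, so expanding $|PS|^2$ gives
$$Q=\sum_jw_j+2\sum_{i<j}s_i^\top Ps_j,\qquad w_j=\mathbb E_\theta\big[|PZ_j|^2-p\;\big|\;Y_j,U\big].$$
The pairs $(w_j,s_j)$ are independent and centred. For any two distinct terms of this expansion, some index occurs in only one of them. Integrating over that machine's message shows that the two terms are orthogonal.

Moreover $\mathbb E[w_j^2\mid U]\le\operatorname{Var}(\chi^2_p)=2p$, and $\mathbb E[(s_i^\top Ps_j)^2\mid U]=\operatorname{tr}(PJ_iPJ_j)$ for $i\ne j$. Therefore
$$\mathbb E_\theta[Q^2\mid U]\le2mp+2\sum_{i\ne j}\operatorname{tr}(PJ_iPJ_j)\le2mp+2\|PJP\|_F^2 ,$$
where the last step adds the nonnegative terms with $i=j$. Average over $U$ and use (1). ∎

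**Proof of Theorem (a).** Let
$$\delta=1-\mathcal R(r)=\inf_{|\theta|\ge r}\beta(\theta)-\beta(0).$$
We may assume $\delta>0$. The function
$$\theta\mapsto\beta(\theta)-\delta|\theta|^2/r^2$$
is at least as large on the sphere $|\theta|=r$ as it is at $0$. So its minimum over the closed ball is attained at an interior point $\theta^*$, and there
$$\nabla^2\beta(\theta^*)\succeq\frac{2\delta}{r^2}I .$$
Apply Lemma 2 at $\theta^*$. For every projection $P$ of rank $p\ge1$,
$$\frac{\delta^2}{r^4}\le\frac{mp+\mathbb E\|PJP\|_F^2}{8p^2}. \tag{2}$$

*Public coins.* Take $P=I$. Lemma 1 gives $\|J\|_F^2\le m\operatorname{tr}J\le2m^2k$, so
$$\frac{\delta^2}{r^4}\le\frac m{8d}+\frac{m^2k}{4d^2}=\frac1{8R_0^2}+\frac1{4R_{\rm pub}^2}.$$

*Private coins.* Now $J$, evaluated at $\theta^*$, is a deterministic matrix of trace at most $2mk$. At least $d/2$ of its eigenvalues are therefore at most $4mk/d$. Let $P$ project onto the corresponding eigenvectors. Then $p\ge d/2$ and $\|PJP\|_F^2\le p(4mk/d)^2$, so
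$$\frac{\delta^2}{r^4}\le\frac m{4d}+\frac{4m^2k^2}{d^3}=\frac1{4R_0^2}+\frac4{R_{\rm priv}^2}.$$

In both cases $\delta\le3r^2/\Delta_\star$. ∎

## 3. The upper bound

We attain $R_0$ and $R_{\rm priv}$ with private coins, and $R_{\rm pub}$ with public coins. This proves (b).

Fix $\alpha$ and put $t=32/\alpha$. All the tests use the following criterion.

> **(C)** Suppose a statistic $V$ has mean $a(\theta)\ge0$ and variance at most $2+4a(\theta)$. Suppose also that $a(0)=0$, and that $a(\theta)\ge t$ whenever $|\theta|\ge r$. Then the test $\mathbf 1\{V>t/2\}$ has risk at most $\alpha$.

Indeed, Chebyshev's inequality bounds the risk by $8/t^2+(8/t^2+16/t)\le32/t$.

### 3.1 One bit about the norm

**Proposition 3.** *If $r^2\ge12t^2R_0$, a one-bit private-coin protocol has risk at most $\alpha$.*

*Proof.* Write
$$L_j=\frac{|X_j|^2-d}{\sqrt d}=G+W+\lambda,$$
where
$$G=\frac{|Z_j|^2-d}{\sqrt d},\qquad W=\frac{2\theta^\top Z_j}{\sqrt d},\qquad\lambda=\frac{|\theta|^2}{\sqrt d}.$$
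Here $\mathbb EG=0$, $\mathbb EG^2=2$ and $\mathbb EW^2\le4\lambda$. By symmetry, $\mathbb E[W\mid G]=0$. Under the alternative, $\lambda\ge12t^2/\sqrt m$.

If $\sqrt m\le12t$, then $V=L_1$ satisfies (C), and machine 1 sends the result of that test.

Otherwise, machine $j$ sends a random sign $Y_j$ with conditional mean $h(L_j)$, where $h(x)=\tanh(x/5)$. We have $h'(x)\ge\frac15(1-x^2/25)$ and $|h''|\le1/25$. For $\lambda\le1$, Taylor's formula at $G$ gives
$$\mathbb E_\theta Y_j-\mathbb E_0Y_j\ge\lambda\,\mathbb Eh'(G)-\frac{\mathbb E(W+\lambda)^2}{50}\ge\frac{23\lambda}{125}-\frac{\lambda}{10}\ge\frac\lambda{12}.$$
The left side increases with $|\theta|$, because $h$ is increasing and the noncentral $\chi^2$ law is stochastically increasing in its noncentrality. Hence it is at least $\min(\lambda,1)/12$ for all $\lambda$.

The statistic $V=m^{-1/2}\sum_j(Y_j-\mathbb E_0Y_j)$ has variance at most 1. Under the alternative, its mean is at least $\sqrt m\min(\lambda,1)/12\ge t$. Apply (C). ∎

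### 3.2 Signs in two bases

The sign of an $N(x,1)$ variable has mean $2\Phi(x)-1$, where $\Phi$ is the standard normal distribution function. This mean is odd in $x$, increasing and concave on $[0,\infty)$, and exceeds $2/3$ at $x=1$. Thus
$$(2\Phi(x)-1)^2\ge\tfrac49\min(x^2,1). \tag{3}$$

The truncation in (3) loses signal when a vector is concentrated on a few coordinates. The next lemma, a form of the Donoho–Stark uncertainty principle [9], limits the loss when two bases are used.

For $q$ a power of 2, let $H$ be the $q\times q$ tensor power of $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. It is orthogonal, with entries $\pm q^{-1/2}$.

**Lemma 4.** *For $v\in\mathbb R^q$,*
$$\psi:=\sum_i\min(v_i^2,1)+\sum_i\min((Hv)_i^2,1)\ge\tfrac18\min(|v|^2,\sqrt q).$$

*Proof.* Let $E=\{i:|v_i|>1\}$ and $F=\{i:|(Hv)_i|>1\}$. If $|E|+|F|\ge\sqrt q$, we are done. Otherwise the $F\times E$ submatrix of $H$ has Frobenius norm $\sqrt{|E||F|/q}\le1/2$. Writing $v_E$ for $v$ with the coordinates outside $E$ set to zero, we get
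$$|v|=|Hv|\le|(Hv)_{F^c}|+|v_{E^c}|+|(Hv_E)_F|\le\sqrt{2\psi}+|v|/2 .$$
So $|v|^2\le8\psi$. ∎

**Proposition 5.** *There is $C(\alpha)$ such that, if $r^2\ge C(\alpha)R_{\rm priv}$, a private-coin protocol has risk at most $\alpha$.*

*Proof.* Put $M=2304t$ and $C(\alpha)=\max(M,12t^2\sqrt M)$. If $mk^2<Md^2$, then $R_0\le\sqrt M\,R_{\rm priv}$ and Proposition 3 applies. So assume $mk^2\ge Md^2$.

*The messages.* Choose a power of two $q\in(k/2,k]$. Split the coordinates into $g=\lceil d/q\rceil\le4d/k$ blocks of size $q$. Each machine pads the last block with its own independent $N(0,1)$ variables.

Set $\ell=\lfloor m/(4g)\rfloor$ and assign $4\ell$ machines to each block. Half of them send the $q$ signs of that block of their observation. The other half apply $H$ to the block and send the resulting signs.

The referee receives $2\ell$ copies of each of $D=2gq\le4d$ kinds of sign, and all these signs are independent. Since $m/(4g)\ge mk/(16d)\ge1$, we have $\ell\ge mk/(32d)$, and so
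$$\frac{\ell}{\sqrt D}\ge\frac1{64R_{\rm priv}}. \tag{4}$$

*The signal.* Let $\mu\in\mathbb R^D$ be the vector of means of the signs. It vanishes when $\theta=0$. Apply (3) and Lemma 4 to each block and sum, obtaining
$$|\mu|^2\ge\tfrac1{18}\min(|\theta|^2,\sqrt q).$$
Our assumption gives $MR_{\rm priv}\le k/\sqrt d\le2\sqrt q$. Under the alternative, therefore,
$$|\mu|^2\ge MR_{\rm priv}/36. \tag{5}$$

*The test.* Let $A_i$ and $B_i$ be the averages of the first and last $\ell$ copies of sign $i$, and put
$$V=\frac{\ell}{\sqrt D}\sum_{i=1}^DA_iB_i .$$
Its mean is $a=\ell|\mu|^2/\sqrt D$. Since $\operatorname{Var}(A_iB_i)\le\ell^{-2}+2\mu_i^2/\ell$, its variance is at most $1+2a$. Under the alternative, (4) and (5) give $a\ge M/2304=t$. Apply (C). ∎

### 3.3 A shared projection

**Proposition 6.** *There is $C'(\alpha)$ such that, if $r^2\ge C'(\alpha)R_{\rm pub}$, a public-coin protocol has risk at most $\alpha$.*

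*Proof.* Let $U$ consist of the first $k$ rows of a uniformly random orthogonal matrix. Given $U$, the vectors $UX_j$ are independent $N(U\theta,I_k)$. For $\theta\ne0$, the ratio $|U\theta|^2/|\theta|^2$ has the law of $\sum_{i\le k}\xi_i^2/|\xi|^2$, where $\xi\sim N(0,I_d)$.

Let $\eta=(\alpha/8)^2$. Markov's inequality gives $\mathbb P(|\xi|^2>d/\eta)\le\eta$. If $\sum_{i\le k}\xi_i^2<\eta k$, then at least half of these $k$ terms are at most $2\eta$. By Markov's inequality again, this has probability at most $2\,\mathbb P(\xi_1^2\le2\eta)\le3\sqrt\eta$. Hence
$$|U\theta|^2\ge\eta^2\,\frac kd\,|\theta|^2$$
with probability at least $1-4\sqrt\eta=1-\alpha/2$.

In dimension $k$, the quantity $R_{\rm priv}$ equals $\sqrt k/m=(k/d)R_{\rm pub}$. Run the protocol of Proposition 5 on the vectors $UX_j$, with risk $\alpha/2$. The total risk is at most $\alpha$ if $C'(\alpha)=C(\alpha/2)/\eta^2$. The referee does not need $U$. ∎

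Propositions 3, 5 and 6 complete the proof of the Theorem.

## 4. Complements

Nothing in this section is needed for the Theorem.

### Limited shared randomness

*If $U$ takes at most $N$ values, then (a) holds with $\Delta_\star$ replaced by*
$$\min\big(R_0,\ \max(R_{\rm pub},\,R_{\rm priv}/\sqrt N)\big).$$

To prove this, let $J(u)$ be the information matrix at $\theta^*$ given $U=u$. The matrix $\sum_uJ(u)$ has trace at most $2Nmk$. Let $P$ project onto its eigenvectors with eigenvalue at most $4Nmk/d$. Then $p\ge d/2$, and for every $u$,
$$\|PJ(u)P\|_F^2\le\frac{4Nmk}{d}\cdot2mk.$$
Now (2) gives $\delta^2/r^4\le1/(4R_0^2)+4N/R_{\rm priv}^2$. Combining this with the public-coin bound proves the claim.

With $s$ shared bits, risk at most $1/5$ therefore requires
$$m\gtrsim\min\Big(\frac d{r^4},\ \frac{d}{kr^2}\sqrt{\max(d/2^s,\,k)}\Big).$$
The first term corresponds to Proposition 3. The second matches the upper bound of Canonne and Nimitt [8, Theorem 1.1], stated for $r\le1$, except that they have $2^{\Theta(s)}$ in place of $2^s$. An analogous trade-off for discrete distributions is in [3].

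### Sequential interaction

*The public-coin bound in (a) remains true if machine $j$ also sees $Y_1,\dots,Y_{j-1}$.*

Condition on $U$ and take $P=I$. Given $Y$, the $Z_j$ are still independent, and the law of $Z_j$ depends only on $Y_{\le j}$. Put $s_j=\mathbb E[Z_j\mid Y_{\le j}]$ and $\sigma_j=\sum_{i<j}s_i$. Then
$$Q=\sum_j\mathbb E\big[\,|Z_j|^2-d+2\sigma_j^\top Z_j\;\big|\;Y_{\le j}\big].$$
Since $Z_j$ is independent of $Y_{<j}$, these summands are martingale differences, and so are the $s_j$. The proof of Lemma 1, applied given $Y_{<j}$, shows that $\mathbb E|s_j|^2\le2k$. Hence
$$\mathbb EQ^2\le\sum_j\big(2d+4\,\mathbb E|\sigma_j|^2\big)\le2md+4m^2k .$$
This is the same bound on $\mathbb EQ^2$ as in the public-coin case, and the rest of that proof is unchanged.

### Why we avoid the $\chi^2$-divergence

Step 1 in Section 9 of the arXiv version of [12] asserts the following, in our notation. For independent $\theta,\theta'$ drawn from a centred Gaussian prior,
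$$1+\chi^2\le\big(\mathbb E\,e^{\theta^\top\theta'}\big)^m\;\mathbb E\,e^{\theta^\top J\theta'}.$$
Here $J$ is evaluated at $0$, and $\chi^2$ is the divergence of the mixture law of $Y$ from its null law. This inequality does not hold in that generality.

Let every machine send $\mathbf 1\{|X_{j,1}|>1\}$, so that $J=0$ by symmetry. Take $m=d^2$ and the prior $N(0,\varepsilon^2I_d)$ with $\varepsilon^2=cd^{-3/2}$ for a fixed $c>0$. This is the scale of the private-coin threshold. The right side equals $(1-\varepsilon^4)^{-md/2}$, which stays bounded as $d\to\infty$.

For the left side, put $\pi(x)=\mathbb P(|N(x,1)|>1)$ and
$$\kappa(x)=\frac{\pi(x)-\pi(0)}{\sqrt{\pi(0)(1-\pi(0))}}.$$
This function is nonnegative and increasing in $|x|$. Therefore
$$1+\chi^2=\mathbb E\big(1+\kappa(\theta_1)\kappa(\theta_1')\big)^m\ge\mathbb P(|\theta_1|>1)^2\,(1+\kappa(1)^2)^{d^2}\longrightarrow\infty,$$
because $\mathbb P(|\theta_1|>1)=e^{-O(d^{3/2})}$.

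So rare values of the parameter can dominate the divergence. This concerns that step of the argument, not the truth of the theorem, and I have not compared it with the journal version. Section 2 avoids the problem because it computes a variance at the single point $\theta^*$.

## References

1. J. Acharya, C. L. Canonne, H. Tyagi. Distributed signal detection under communication constraints. *COLT 2020*, PMLR 125, 41–63.
2. J. Acharya, C. L. Canonne, H. Tyagi. Inference under information constraints I: Lower bounds from chi-square contraction. arXiv:1812.11476.
3. J. Acharya, C. L. Canonne, Y. Han, Z. Sun, H. Tyagi. Domain compression and its application to randomness-optimal distributed goodness-of-fit. *COLT 2020*.
4. J. Acharya, C. L. Canonne, Y. Liu, Z. Sun, H. Tyagi. Interactive inference under information constraints. arXiv:2007.10976. (Sequential interaction for discrete distributions.)
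5. L. P. Barnes, Y. Han, A. Özgür. Lower bounds for learning distributions under communication constraints via Fisher information. *J. Mach. Learn. Res.* 21 (2020); arXiv:1902.02890.
6. A. Bhattacharyya. On some analogues of the amount of information and their use in statistical estimation. *Sankhyā* 8 (1946).
7. T. T. Cai, A. Chakraborty, L. Vuursteen. Federated nonparametric hypothesis testing with differential privacy constraints: Optimal rates and adaptive tests. arXiv:2406.06749.
8. C. L. Canonne, Nimitt. Distributed Gaussian mean testing under communication constraints: messages, samples, and coins. arXiv:2605.29426.
9. D. L. Donoho, P. B. Stark. Uncertainty principles and signal recovery. *SIAM J. Appl. Math.* 49 (1989), 906–931.
10. E. H. Lieb. Gaussian kernels have only Gaussian maximizers. *Invent. Math.* 102 (1990), 179–208.
11. B. Szabó, L. Vuursteen, H. van Zanten. Optimal distributed composite testing in high-dimensional Gaussian models with 1-bit communication. *IEEE Trans. Inform. Theory* 68 (2022), 4070–4084.
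12. B. Szabó, L. Vuursteen, H. van Zanten. Optimal high-dimensional and nonparametric distributed testing under communication constraints. *Ann. Statist.* 51 (2023), 909–934; arXiv:2202.00968.
13. L. Vuursteen. Optimal private and communication constraint distributed goodness-of-fit testing for discrete distributions in the large sample regime. *NeurIPS 2024*; arXiv:2411.01275.
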